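\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{float,algorithm,algpseudocode}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{\textbf{A Short Proof of the Optimal Bounds for the $k$-cut Problem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-cut of a weighted graph is a partition of its $n$ vertices into $k$ nonempty parts. Gupta, Harris, Lee \& Li proved that Karger's Contraction Algorithm finds any given $k$-cut of at most $\alpha$ times the minimum weight with probability at least $n^{-\alpha k}k^{-O(\alpha k^2)}$. Their proof combines the Sunflower Lemma with a delicate analysis guided by a nonlinear differential equation.

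We give a short, self-contained proof that needs neither. With one more paragraph, it improves the probability to $n^{-\alpha k}k^{-O(\alpha k)}$.

The proof has two ingredients. One is a linear bound on the number of light $2$-cuts, in which random contraction itself takes the place of sunflowers. The other is a linear potential function: the number of vertices plus $2k$ times the number of surviving light cuts.
\end{abstract}

\section{Introduction}

Let $G=(V,E,w)$ be a multigraph with positive edge weights on $n\ge k$ vertices. The $k$-\textsc{Cut} problem asks for a partition of $V$ into $k$ nonempty parts that minimizes the weight of the edges between parts. We write $\lambda_k$ for this minimum. As usual we assume $\lambda_k>0$, since otherwise there can be exponentially many optimal solutions.

Goldschmidt and Hochbaum~\cite{GH94} solved the problem in polynomial time for fixed $k$. Karger and Stein~\cite{Kar93,KS96} showed that the following algorithm finds any given minimum $k$-cut with probability $\Omega_k(n^{-2(k-1)})$. Its parameter $\tau\ge k$ is the number of vertices at which contraction stops.

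\begin{algorithm}[H]
\caption{Contraction Algorithm}
\begin{algorithmic}[1]
\While{more than $\tau$ vertices remain}
  \State Sample an edge, with probabilities proportional to the weights.
  \State Merge its endpoints, keeping parallel edges and discarding loops.
\EndWhile
\State Output a uniformly random $k$-cut of the remaining graph.
\end{algorithmic}
\end{algorithm}

Gupta, Lee \& Li~\cite{GLL20} raised the success probability to $n^{-k-o(1)}$ for fixed $k$. Gupta, Harris, Lee \& Li~\cite{GHLL22} then obtained the sharp exponent. Our purpose is to give a simple proof of their main theorem.

\begin{theorem}[Main; \cite{GHLL22}]\label{thm:main}
Let $k\ge2$ be an integer and let $\alpha\ge1$ be real. With $\tau=\lceil20\alpha k^2\rceil$, any given $k$-cut of weight at most $\alpha\lambda_k$ is the output of the Contraction Algorithm with probability at least $n^{-\alpha k}k^{-O(\alpha k^2)}$.
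\end{theorem}

Two recent lines of work are closely related.
\begin{enumerate}
\item Cong and Xu~\cite{CX26} showed that, for fixed $k$ and $\alpha$, only $O(n^{\lceil\alpha k\rceil-1})$ many $k$-cuts have weight strictly below $\alpha\lambda_k$. They use splitting off, tree packing and a modified contraction process. Their theorem sharpens the count implied by Theorem~\ref{thm:main}, but it does not bound the success probability of the Contraction Algorithm.
\item Li and Vaughn~\cite{LV26} and Vaughn~\cite{Vau26} gave faster algorithms for $k$-\textsc{Cut}, reaching the exponent $k-1$. These algorithms build on the extremal bounds of~\cite{GHLL22}.
\end{enumerate}

Our proof also gives a better dependence on $k$, which to our knowledge is new.

\begin{theorem}[Better Dependence on $k$]\label{thm:better}
With $\tau=\lceil4\alpha k\rceil$, the probability in Theorem~\ref{thm:main} is at least $(80k^{16}n)^{-\alpha k}$.
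\end{theorem}

The output probabilities sum to one, so we get the following count.

\begin{corollary}[Number of Near-Minimum $k$-cuts]
At most $n^{\alpha k}k^{O(\alpha k)}$ many $k$-cuts have weight at most $\alpha\lambda_k$.
\end{corollary}

For $\alpha=1$ this is within a factor $k^{O(k)}$ of the $\binom nk$ minimum $k$-cuts of a cycle.

\subsection{Our Techniques}

Scale the weights so that $\lambda_k=k$, and call a $2$-cut \emph{light} if its weight is below $2$. If there are no light cuts, then a contracted graph on $i$ vertices has total weight at least $i$, and the classical analysis already gives the exponent $\alpha k$. We keep the plan of~\cite{GLL20,GHLL22}: show that there are only linearly many light cuts, and that they disappear faster than the vertices do. We simplify both steps.

\subsubsection{Analysis of the Contraction Algorithm}

Suppose that $i$ vertices, $s$ light cuts and edges of total weight $h$ remain. At most $s$ vertices have degree below $2$, so $h\ge i-s$. If every light cut has weight at least $1+\eps$, then one contraction lowers $i+s/\eps$ in expectation by at least
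\[
1+\frac{1+\eps}{h}\cdot\frac s\eps\;\ge\;\frac{i+s/\eps}{h}.
\]
So this potential shrinks at rate $1/h$, while the target $k$-cut is hit at rate at most $\alpha k/h$. The unknown $h$ cancels, and the exponent $\alpha k$ is the ratio of the two rates.

Some light cuts have weight below $1+\eps$, and others share much of their weight with the target. We avoid both kinds by counting the light cuts of a slightly heavier graph, which is used only in the analysis.

The potential is a discrete relative of the linear differential inequality in~\cite{GLL20}. We turn it into a probability by induction and Jensen's inequality, as in~\cite{HS18,GHLL22}. Since it is linear, the induction step is a single line. It replaces the differential equation of~\cite{GHLL22} and the two-variable inequality needed there to verify the solution.

\subsubsection{Extremal Result}

Light cuts with a side of at most $k$ vertices are counted in~\cite{GHLL22} by an extension of the Sunflower Lemma. We instead show that each such side appears as a vertex during random contraction with probability at least $2/k^5$, whereas a run creates fewer than $2n$ vertices in all. This is the Karger--Stein telescoping product, applied inside one set. Contraction has been localized before, by Nalam and Saranurak~\cite{NS23} and in~\cite[Section~5]{CX26}.

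For the other light cuts we use the two-sided induction of~\cite{GHLL22}. The partition that drives it comes from greedy splitting, rather than from Venn diagrams and a case analysis on the parity of $k$. Greedy splitting of one side of a light cut appears in~\cite[Section~4]{CX26}, and Lemma~\ref{lem:split} is a mild generalization of the lemma there.

\subsection{Outline}

Section~\ref{sec:defs} fixes notation and proves the splitting lemma. Section~\ref{sec:light} counts light cuts, and Section~\ref{sec:process} analyzes the potential. Section~\ref{sec:final} deduces Theorems~\ref{thm:main} and~\ref{thm:better}. No result from the papers cited above is assumed.

\section{Definitions and a Simple Lemma for Cuts}\label{sec:defs}

For a partition $\cP$ of $V$, let $\partial\cP$ be the set of edges between different parts. The \emph{weight} of $\cP$ is $w(\partial\cP)$. A \emph{$k$-cut} is a partition into $k$ nonempty parts. A \emph{cut} is a $2$-cut $\{S,V\setminus S\}$; we name it by either side $S$ and write $\partial S$ for its edges. It is \emph{light} if $w(\partial S)<2$, and it \emph{splits} a set $A$ if both of its sides meet $A$. A set $A$ is \emph{$c$-connected} if every cut of the induced graph $G[A]$ has weight at least $c$. In particular, singletons are $c$-connected.

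Each vertex of a contracted graph is a subset of $V$, which we call a \emph{supervertex}. The cuts of the contracted graph are the cuts of $G$ that split no supervertex, with the same weights.

Fix $k\ge2$ and put
\[
\eps=\frac1{2k}.
\]
Scaling the weights does not affect the algorithm, so we assume that the input has $\lambda_k=k$. Every graph below then has the property that
\begin{equation}\tag{$\star$}\label{eq:star}
\text{every $k$-cut has weight at least $k$,}
\end{equation}
because merging vertices, adding edges and raising weights all preserve it.

\begin{lemma}\label{lem:split}
Suppose $G$ satisfies \eqref{eq:star}. Let $\cP$ be a partition of $V$ into $j\le k$ parts, and let $c>0$ satisfy $w(\partial\cP)+(k-j)c<k$. Then some refinement of $\cP$ has fewer than $k$ parts, all of them $c$-connected.
\end{lemma}

\begin{proof}
While some part $A$ is not $c$-connected, divide it along a cut of $G[A]$ of weight below $c$. If we ever had $k$ parts, they would form a $k$-cut of weight at most $w(\partial\cP)+(k-j)c<k$. So the procedure stops with fewer than $k$ parts.
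\end{proof}

\section{Bounding the Number of Light Cuts}\label{sec:light}

This section proves the following extremal bound.

\begin{theorem}\label{thm:light}
If $G$ satisfies \eqref{eq:star} and all its cuts have weight at least $1+\eps$, then $G$ has at most $2k^6n$ light cuts.
\end{theorem}

We start with the cuts that have a small side.

\begin{lemma}\label{lem:small}
If all cuts of $G$ have weight at least $1+\eps$, then at most $k^5n$ light cuts have a side with at most $k$ vertices.
\end{lemma}

\begin{proof}
The graph is connected, so we can contract random edges, as in the algorithm, until one vertex is left. Counting the initial singletons, $2n-1$ sets occur as supervertices in any run. It therefore suffices to show that each side $S$ of a light cut with $|S|\le k$ occurs with probability at least $2/k^5$.

Suppose that $S$ is currently a union of $j\ge2$ supervertices, and let $x$ be the total weight of the edges between them. Summing their degrees gives $2x+w(\partial S)\ge j(1+\eps)$, so $2x\ge j(1+\eps)-2$. Contractions outside $S$ change neither $x$ nor $w(\partial S)$. Hence the next sampled edge with an endpoint in $S$ has both endpoints in $S$ with probability
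\[
\frac{x}{x+w(\partial S)}\;\ge\;\frac{2x}{2x+4}\;\ge\;\frac{j(1+\eps)-2}{j(1+\eps)+2},
\]
and in that case $S$ becomes a union of $j-1$ supervertices. The last fraction equals $\frac1{4k+1}$ for $j=2$, and is at least $\frac{j-2}{j+2}$ for $j\ge3$. So $S$ becomes a single supervertex with probability at least
\[
\frac1{4k+1}\prod_{j=3}^k\frac{j-2}{j+2}
=\frac{24}{(4k+1)(k+2)(k+1)k(k-1)}\;\ge\;\frac2{k^5}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:light}]
Lemma~\ref{lem:small} covers $n\le k$. For $n>k$ we prove the stronger bound $2k^6(n-k)$ by induction on $n$. If every light cut has a side with at most $k$ vertices, the bound follows from Lemma~\ref{lem:small}, since $n\le2k(n-k)$.

Otherwise, take a light cut $S$ with more than $k$ vertices on each side. Since $w(\partial S)+(k-2)<k$, Lemma~\ref{lem:split} refines $\{S,V\setminus S\}$ to a partition $\cP$ with fewer than $k$ parts, all $1$-connected. Form $G_1$ from $G$ by shrinking each part inside $S$ to a vertex, and form $G_2$ from $G$ by shrinking each part outside $S$. Both graphs inherit the hypotheses of the theorem. Each keeps one side of $S$ intact and makes the other side smaller, so their vertex counts satisfy
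\[
k<n_1,n_2<n\qquad\text{and}\qquad n_1+n_2=n+|\cP|<n+k.
\]
A light cut splits at most one part of $\cP$, because it has weight at least $1$ inside each part that it splits. It is therefore a light cut of $G_1$ or of $G_2$. By induction, the number of light cuts of $G$ is at most $2k^6(n_1-k)+2k^6(n_2-k)\le2k^6(n-k)$.
\end{proof}

\section{Analyzing the Contraction Process}\label{sec:process}

Let $G$ be the input graph, and fix $\alpha\ge1$ and an edge set $J$ with $w(J)\le\alpha k$. Call the edges of $E\setminus J$ \emph{free}, and say that $J$ \emph{survives} as long as only free edges are sampled. Put
\[
b=5\alpha k^2.
\]
We first build the heavier graph whose light cuts we will track.

\begin{lemma}\label{lem:plus}
There is a graph $G^+$ on $V$, made of the free edges and of other edges of total weight at most $b$, such that:
\begin{enumerate}
\item every light cut of $G^+$ contains free edges of total weight at least $1+\eps$;
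\item $G^+$ has at most $2k^6n$ light cuts.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $(k-1)(1+2\eps)<k$, Lemma~\ref{lem:split} refines $\{V\}$ into fewer than $k$ parts that are $(1+2\eps)$-connected in $G$. Choose a representative vertex in each part. To get $G^+$ from $G$, join the representatives by a path of new edges of weight $2$ each, and multiply the weight of each edge of $J$ by $4k$. The edges that are not free now have total weight at most $2k+4\alpha k^2\le b$.

A light cut of $G^+$ contains no path edge, so all representatives lie on one side of it. It therefore splits the part containing any vertex on the other side, and so has weight at least $1+2\eps$ in $G$. The edges of $J$ account for less than $2/(4k)=\eps$ of that weight. This proves the first claim. In particular, all cuts of $G^+$ have weight at least $1+\eps$, and Theorem~\ref{thm:light} gives the second claim.
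\end{proof}

\begin{lemma}\label{lem:survive}
Let $t$ be an integer with $b<t\le n$. When the Contraction Algorithm shrinks $G$ to $t$ vertices, $J$ survives with probability at least $\bigl(\frac{t-b}{5k^7n}\bigr)^{\alpha k}$.
\end{lemma}

\begin{proof}
Consider a state of the algorithm with $i\ge t$ supervertices. Let $s$ be the number of light cuts of $G^+$ that split no supervertex, and define the potential
\[
\Phi=i-b+s/\eps\;\ge\;t-b\;>\;0.
\]
We show by induction on $i$ that, from this state, the algorithm reaches $t$ vertices using only free edges with probability at least $((t-b)/\Phi)^{\alpha k}$. This proves the lemma, since initially $\Phi\le n+2k\cdot2k^6n\le5k^7n$. For $i=t$ the probability is $1$ and the claim holds.

Let $i>t$, and let $h$ be the total weight of the free edges between different supervertices. Since $i\ge3$, the supervertices define $i$ distinct cuts, and at least $i-s$ of these have weight at least $2$ in $G^+$. Summing their weights gives $2(h+b)\ge2(i-s)$, that is,
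\begin{equation}\label{eq:h}
h+s\ge i-b.
\end{equation}
Also $h>0$, by \eqref{eq:h} if $s=0$ and by Lemma~\ref{lem:plus} if $s>0$.

The next edge is free with probability at least $h/(h+\alpha k)\ge e^{-\alpha k/h}$. Condition on this event, and let $\Phi'$ be the potential after the contraction. The number of supervertices drops by one. By Lemma~\ref{lem:plus}, each of the $s$ cuts contains the sampled edge with probability at least $(1+\eps)/h$, and if so it is no longer counted. No new cut is counted. Using \eqref{eq:h}, we get
\[
\bE[\Phi']\;\le\;\Phi-1-\frac{1+\eps}h\cdot\frac s\eps
\;=\;\Phi-\frac{h+s+s/\eps}h
\;\le\;\Phi-\frac\Phi h\;\le\;\Phi e^{-1/h}.
\]
By the induction hypothesis and Jensen's inequality for the convex decreasing function $x\mapsto x^{-\alpha k}$, the probability we want is at least
\[
e^{-\alpha k/h}\;\bE\Bigl[\Bigl(\frac{t-b}{\Phi'}\Bigr)^{\alpha k}\Bigr]
\;\ge\;e^{-\alpha k/h}\Bigl(\frac{t-b}{\Phi e^{-1/h}}\Bigr)^{\alpha k}
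=\Bigl(\frac{t-b}{\Phi}\Bigr)^{\alpha k}.\qedhere
\]
\end{proof}

\section{Putting it together: Proofs of the Theorems}\label{sec:final}

Let $K$ be a $k$-cut of weight at most $\alpha\lambda_k=\alpha k$, and take $J=\partial K$. If $J$ survives to the end, then $K$ is one of the at most $k^\tau$ many $k$-cuts of the final graph, so it is output with probability at least $k^{-\tau}$. This settles both theorems when $n\le\tau$, and we assume from now on that $n>\tau$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:survive} with $t=\tau=\lceil20\alpha k^2\rceil\ge b+1$. It shows that $K$ is output with probability at least $(5k^7n)^{-\alpha k}\,k^{-\tau}=n^{-\alpha k}k^{-O(\alpha k^2)}$.
\end{proof}

The $k^2$ in the exponent now comes only from the final random guess. To remove it, we contract a little further and use the estimate of Karger and Stein~\cite{KS96} for the extra steps.

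\begin{proof}[Proof of Theorem~\ref{thm:better}]
Let $\tau=\lceil4\alpha k\rceil\le5\alpha k$ and $t=\min\{n,2k\tau\}$. The set $J$ survives to $t$ vertices with probability at least $(5k^7n)^{-\alpha k}$. This is trivial if $t=n$, and otherwise follows from Lemma~\ref{lem:survive}, since $2k\tau\ge b+1$.

Now suppose that $i$ vertices remain, where $\tau<i\le t$. Isolating the $k-1$ vertices of least degree gives a $k$-cut, so their degrees sum to at least $k$. The average degree is thus at least $1$, and the total weight is at least $i/2$. Since $2\alpha k/i\le1/2$, the next edge is free with probability at least $1-2\alpha k/i\ge e^{-4\alpha k/i}$. Finally, $\sum_{i=\tau+1}^t1/i\le\ln(t/\tau)\le\ln(2k)$. So $K$ is output with probability at least
\[
(5k^7n)^{-\alpha k}\cdot(2k)^{-4\alpha k}\cdot k^{-5\alpha k}=(80k^{16}n)^{-\alpha k}.\qedhere
\]
\end{proof}

\end{document}
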